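\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}{\par\noindent\textsc{Proof:}}{\hfill$\square$\par\medskip}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\s{\mathfrak s}
\def\kk{\mathfrak k}
\def\m{\mathfrak m}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ii{\mathrm i}

\begin{document}

\title{Poisson brackets compatible with the rational, trigonometric and elliptic reflection equation algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
We construct an infinite family of compatible Poisson brackets which starts with the classical reflection equation algebra of $N\times N$ matrices. A single formula covers the rational, trigonometric and elliptic $r$-matrices. As applications we obtain multi-Hamiltonian structures for the $XYZ$ and $XXZ$ magnets with arbitrary boundary matrices and for open $sl(N)$ magnets of all three types.}

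\section{Introduction}
The subject of this paper is Sklyanin's reflection equation algebra \cite{skl88}
\begin{equation}\label{re}
\begin{split}
\{T_1(u),T_2(v)\}_0={}&r(u-v)T_1(u)T_2(v)+T_1(u)T_2(v)r(v-u)\\
&-T_1(u)r(-u-v)T_2(v)-T_2(v)r(u+v)T_1(u),
\end{split}
\end{equation}
where $T(u)$ is an $N\times N$ matrix, $T_1=T\otimes\mathrm I$ and $T_2=\mathrm I\otimes T$.

Let $\g=sl(N,\mathbb C)$ and let $\Omega\in\g\otimes\g$ be the tensor dual to the form $\tr ab$. We assume that $r(u)\in\g\otimes\g$ is a meromorphic solution of the classical Yang--Baxter equation with $r_{21}(u)=-r_{12}(-u)$. Its poles are simple and form a group $\Lambda$, which is $\{0\}$, $\ii\pi\mathbb Z$ or a lattice. It is bounded away from the poles, and
\begin{equation}\label{rprop}
r(u)=\frac{\Omega}{u}+O(1),\qquad r(u+\gamma)=(\mathrm{Ad}\,g_\gamma\otimes1)\,r(u),\quad\gamma\in\Lambda,
\end{equation}
with constant matrices $g_\gamma$. The rational, the standard trigonometric and the Baxter--Belavin elliptic $r$-matrices have these properties.

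The phase space is a complex Poisson manifold $M$ of matrices $T(u)$ with the bracket (\ref{re}). Up to a common numerical factor, the entries of $T(u)$ are polynomials, trigonometric polynomials or theta functions of bounded degree. The differentials of their coefficients span the cotangent spaces of $M$, and
\begin{equation}\label{Tprop}
\det T(u)\not\equiv0,\qquad T(u)T(-u)\propto\mathrm I,\qquad T(u+\gamma)\propto g_\gamma T(u)g_\gamma .
\end{equation}
A \emph{boundary matrix} $K(u)$ is a numerical matrix of this kind for which the right-hand side of (\ref{re}) vanishes. It defines commuting integrals of motion \cite{skl88,sch1}
\begin{equation}\label{ints}
H_j(u)=\tr L(u)^j,\qquad L(u)=T(u)K(u)^{-1}.
\end{equation}

For $N=2$ and the rational $r$-matrix, Tsiganov \cite{ts08} found brackets $\{.,.\}_k$ which are compatible with (\ref{re}), keep its Casimir functions, and keep the integrals in involution when $K$ is triangular. His proof uses an explicit separation representation of the algebra. He left the trigonometric and elliptic cases as an open problem.

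Our main result, Proposition \ref{main}, solves this problem and also removes the restriction $N=2$. For $N=2$ we get closed formulae which serve every boundary matrix, triangular or not. For the rational $r$-matrix we get polynomial brackets for every $N$. The Jacobi identity is proved directly, and Sklyanin's separated variables appear afterwards as a consequence.

Several related families are known. Brackets of the same kind for the rational $2\times2$ Sklyanin algebra were given in \cite{ts07}. For periodic chains of any rank there are linear--quadratic pencils, whose Casimirs vary along the pencil \cite{hh}; see \cite{ps25,st25} for recent pencils on $gl(N)$. Linear--quadratic pencils also occur in the one-site $2\times2$ elliptic case \cite{loz,mz26}. To our knowledge, the family of \cite{ts08} has not been extended to other $r$-matrices or to higher rank.

We use three earlier ideas. The first is the relation between $r$-matrices and pencils of Lie algebras \cite{gs06,os06}. The second is the construction of Poisson brackets from Lagrangian splittings and actions with coisotropic stabilizers \cite{lm09}. The third is the contour integral form \cite{gv08,van16} of the Faybusovich--Gekhtman brackets \cite{fg00} on scalar rational functions.

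\section{The compatible brackets}
Let $\wp(u)$ denote $u^{-2}$, $\sinh^{-2}u$ or the Weierstrass function, according to the type of $\Lambda$. Fix a number $\wp_0$ and put
\[
x=x(u)=\frac1{\wp(u)-\wp_0},\qquad y=x(v).
\]
In the rational case $\wp_0=0$ gives $x=u^2$. The trace form lets us regard $r(u)$ as an operator on $\g$. We introduce two spaces of $\g$-valued functions of $u$,
\[
D_0=r(u)\g+r'(u)\g,\qquad D=x(u)D_0 .
\]
The next statement is essentially known \cite{gs06,os06}. We give a proof which treats the three cases together.

\begin{prop}\label{pencil}
If $2u\notin\Lambda$ and $x(u)\ne\infty$, the evaluation map $a\mapsto(a(u),a(-u))$ is an isomorphism $D\to\g\oplus\g$. The form
\begin{equation}\label{form}
\langle a,b\rangle=\frac{\tr a(u)b(u)-\tr a(-u)b(-u)}{x'(u)}
\end{equation}
does not depend on $u$, and for dual bases $d_A$, $d^A$ of $D$
\begin{equation}\label{rD}
r(u-v)=\frac1{x-y}\sum_A d_A(u)\otimes d^A(v).
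\end{equation}
Let $[.,.]_x$ be the Lie bracket on $D$ induced by the evaluation map. Then the skew-symmetric 3-form $\omega_x(a,b,c)=\langle a,[b,c]_x\rangle$ is a polynomial in $x$ of degree at most one.
\end{prop}
\begin{pf}
We have $r(-u)=-r(u)^*$, so (\ref{rprop}) gives $r(u+\gamma)=\mathrm{Ad}\,g_\gamma\,r(u)=r(u)\,\mathrm{Ad}\,g_\gamma$. Hence $\wp(z)r(u-z)r(z-v)$ is $\Lambda$-periodic in $z$. In the non-elliptic cases it decays at infinity as fast as $\wp(z)$. Its residues at $z=u,v,0$ therefore add up to zero, that is,
\[
(\wp(u)-\wp(v))\,r(u-v)=r(u)r'(v)^*+r'(u)r(v)^* .
\]
Since $x-y=-xy(\wp(u)-\wp(v))$, the function $(x-y)r(u-v)$ is a symmetric tensor in $D\otimes D$. It equals $x'(u)\Omega$ at $v=u$ and vanishes at $v=-u$. So the evaluation map sends this tensor to $x'(u)(\Omega\oplus-\Omega)$, which is nondegenerate. Thus the map is surjective, and it is bijective because $\dim D\le2\dim\g$. This proves (\ref{form}) and (\ref{rD}).

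The Yang--Baxter equations at the eight triples $(\pm u_1,\pm u_2,\pm u_3)$ form one equation in $(\g\oplus\g)^{\otimes3}$. By (\ref{rD}), its pull-back to $D^{\otimes3}$ is
\[
\frac{\omega_{x_1}}{(x_1-x_2)(x_1-x_3)}+\frac{\omega_{x_2}}{(x_2-x_1)(x_2-x_3)}+\frac{\omega_{x_3}}{(x_3-x_1)(x_3-x_2)}=0,
\]
where $x_i=x(u_i)$. So the second divided difference of $\omega_x$ vanishes.
\end{pf}

The Lie algebra $(D,[.,.]_x)$ acts on the values of $T(u)$ by
\[
a\cdot T(u)=a(u)T(u)-T(u)a(-u).
\]
By (\ref{Tprop}) the stabilizer $\s(x)=\{a:\ a\cdot T(u)=0\}$ depends on $u$ only through $x$. The evaluation map sends it to the graph $\{(TbT^{-1},b)\}$, so it is a Lagrangian subalgebra: $\s(x)^\perp=\s(x)$.

For a function $F$ of the entries of $T(u)$ define $\xi_F\in D$ by $\langle\xi_F,a\rangle=dF(a\cdot T(u))$. These gradients fill $\s(x)^\perp=\s(x)$, and linear functions suffice for this. If $G$ is a function of $T(v)$, then (\ref{rD}) turns (\ref{re}) into
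\begin{equation}\label{br0}
\{F,G\}_0=\frac{\langle\xi_F,\xi_G\rangle}{x-y}.
\end{equation}

We call a fixed subspace $\h\subset D$ a \emph{common Lagrangian subalgebra} if $\h^\perp=\h$ and $\omega_x$ vanishes on $\h$ for all $x$. We work on the open part of $M$ where the following transversality condition holds.
\begin{itemize}
\item[(T)] For generic $x$ we have $D=\h\oplus\s(x)$. The projector $\Pi(x)$ onto $\h$ along $\s(x)$ is holomorphic at $x=\infty$, jointly in $x$ and the point of $M$.
\end{itemize}
Subalgebras with this property are constructed in Sections 3--5. We write $[\,\cdot\,]_+$ for the polynomial part of an expansion at $x=\infty$ and $[\,\cdot\,]_-$ for the remainder.

\begin{prop}\label{main}
Let $\h$ be a common Lagrangian subalgebra satisfying {\rm(T)}. For $k=0,1,2,\ldots$ put $\rho_k(x)=[x^k\Pi(x)]_+$ and
\begin{equation}\label{rk}
r^{(k)}(u,v)=x^k\,r(u-v)-\sum_A\Bigl(\frac{\rho_k(x)-\rho_k(y)}{x-y}\,d_A\Bigr)(u)\otimes d^A(v).
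\end{equation}
Then the formulae
\begin{equation}\label{brk}
\begin{split}
\{T_1(u),T_2(v)\}_k={}&r^{(k)}(u,v)T_1(u)T_2(v)+T_1(u)T_2(v)r^{(k)}(-u,-v)\\
&-T_1(u)r^{(k)}(-u,v)T_2(v)-T_2(v)r^{(k)}(u,-v)T_1(u)
\end{split}
\end{equation}
define pairwise compatible Poisson brackets, and $k=0$ gives {\rm(\ref{re})}. Their Hamiltonian vector fields are tangent to the symplectic leaves of {\rm(\ref{re})}. In particular, every Casimir function of {\rm(\ref{re})} is a Casimir function of all these brackets.
\end{prop}
\begin{pf}
The operator $\rho_0=\Pi(\infty)$ does not depend on $x$, which settles the case $k=0$. A linear combination of the brackets (\ref{brk}) corresponds to a polynomial $f$ and reads
\begin{equation}\label{brf}
\{F,G\}=\frac{\bigl\langle\xi_F,\bigl(f(x)-\rho(x)+\rho(y)\bigr)\xi_G\bigr\rangle}{x-y},\qquad\rho=[f\Pi]_+ .
\end{equation}
We must show that (\ref{brf}) is a Poisson bracket for every $f$.

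We work near a point of $M$. The symbol $\oint$ stands for $(2\pi\ii)^{-1}$ times the integral over a circle, on and outside which $\Pi$ is holomorphic. The parameters $x,y,x_i$ lie outside all the circles. Circles and parameters avoid the values at which $T$ or the evaluation map degenerates. By analytic continuation this is no restriction. We put $S=1-\Pi$. Since $\h$ and $\s$ are Lagrangian, $\Pi^*=S$.

\smallskip
\emph{Step 1: the bivector.} We have $\langle\xi_F,\Pi(x)\xi_G\rangle=\langle\xi_F,\xi_G\rangle$ and $\Pi(y)\xi_G=0$. So the operator in (\ref{brf}) may be replaced by $[f\Pi]_-(x)-[f\Pi]_-(y)$. Cauchy's formula then gives $\{F,G\}=\langle\xi_F,R(x,y)\xi_G\rangle$, where
\begin{equation}\label{R}
R(x,y)=-\oint\frac{f(z)\Pi(z)\,dz}{(z-x)(z-y)}=\oint\frac{f(z)S(z)\,dz}{(z-x)(z-y)} .
\end{equation}
The two expressions show that $R(x,y)^*=-R(y,x)$, so the bracket is skew-symmetric.

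Next, $\{T(u),G\}=(R(x,y)\xi_G)\cdot T(u)$ is a superposition of the variations $(x-z)^{-1}\eta\cdot T(u)$ with $\eta\in\s(z)$. By (\ref{br0}), each of them comes from a Hamiltonian vector of $\{.,.\}_0$. Hence $\{F,G\}=dF(X_G)$ for a vector $X_G$ tangent to the symplectic leaf. Thus the bracket depends on $F$ only through its differential on $M$. By skew-symmetry the same holds for $G$, so (\ref{brf}) defines a bivector on $M$.

\smallskip
\emph{Step 2: the Jacobi sum.} Let $F_i$ be linear functions of $T(u_i)$, $i=1,2,3$. Denote their gradients by $\xi_i$ and their vector fields by $X_i$, and put $R_{ij}=R(x_i,x_j)$. In $X_3\{F_1,F_2\}$ the variation of $\xi_1$ contributes
\[
F_1\bigl((R_{12}\xi_2)\cdot((R_{13}\xi_3)\cdot T(u_1))\bigr).
\]
In $X_2\{F_3,F_1\}$ it contributes the same expression with $2\leftrightarrow3$ and the opposite sign. The two combine into a commutator, so
\begin{equation}\label{jac}
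\mathcal J=\sum_{\rm cyc}\{\{F_1,F_2\},F_3\}=\sum_{\rm cyc}\Bigl(\omega_{x_1}(\xi_1,R_{12}\xi_2,R_{13}\xi_3)+\langle\xi_1,(X_3R_{12})\xi_2\rangle\Bigr).
\end{equation}

Under a variation $\delta T=b\cdot T$ at the parameter $z$, an element $\eta\in\s(z)$ moves by $[b,\eta]_z$, while $\h$ stays fixed. Hence $\delta\Pi\,\xi=-\Pi[b,S\xi]_z$ and
\[
\langle\xi_1,\delta\Pi(z)\,\xi_2\rangle=\omega_z(S_z\xi_1,S_z\xi_2,b).
\]
Here and below $\Pi_z=\Pi(z)$ and $S_z=S(z)$. Taking $b=R(z,x_3)\xi_3$ we obtain
\begin{equation}\label{dyn}
\langle\xi_1,(X_3R_{12})\xi_2\rangle=\oint\!\!\oint_{|w|<|z|}\frac{f(z)f(w)\,\omega_z(S_z\xi_1,S_z\xi_2,\Pi_w\xi_3)\,dz\,dw}{(z-x_1)(z-x_2)(w-z)(w-x_3)} .
\end{equation}
Now substitute $S=1-\Pi$ and sort $\mathcal J$ by its degree in $\Pi$. The cubic terms vanish, because $\omega_z$ is zero on $\h$. Put $q(w)=(w-x_1)(w-x_2)(w-x_3)$.

\smallskip
\emph{Step 3: the linear terms.} They come only from (\ref{dyn}). The integrand has a single pole $z=w$ inside the $z$-circle, so these terms give
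\begin{equation}\label{lin}
-\sum_{\rm cyc}\oint\frac{f(w)^2}{q(w)}\,\omega_w(\xi_1,\xi_2,\Pi_w\xi_3)\,dw .
\end{equation}

\emph{Step 4: the quadratic terms.} Collect those in which $\Pi$ acts on $\xi_2$ and $\xi_3$. Put
\[
\Gamma_t=\omega_t(\xi_1,\Pi_z\xi_2,\Pi_w\xi_3),\qquad
\Phi=\frac{f(z)f(w)\,dz\,dw}{(z-x_1)(z-x_2)(w-x_1)(w-x_3)} .
\]
There are three such terms. They come from the first summand in (\ref{jac}), from (\ref{dyn}), and from $\langle\xi_3,(X_2R_{31})\xi_1\rangle$, where we exchange the names of $z$ and $w$. Their sum is
\[
\oint\!\!\oint\Gamma_{x_1}\Phi-\oint\!\!\oint_{|w|<|z|}\frac{w-x_1}{w-z}\,\Gamma_z\Phi-\oint\!\!\oint_{|z|<|w|}\frac{z-x_1}{z-w}\,\Gamma_w\Phi .
\]
By Proposition \ref{pencil}, $\Gamma_t$ has degree at most one in $t$, so
\[
\Gamma_{x_1}=\frac{w-x_1}{w-z}\,\Gamma_z+\frac{z-x_1}{z-w}\,\Gamma_w .
\]
The integrands therefore cancel. What remains is the residue at $z=w$ which arises when the circles in the last integral are interchanged. The quadratic terms thus give
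\begin{equation}\label{quad}
\sum_{\rm cyc}\oint\frac{f(w)^2}{q(w)}\,\omega_w(\xi_1,\Pi_w\xi_2,\Pi_w\xi_3)\,dw .
\end{equation}

Adding (\ref{lin}) and (\ref{quad}), and using again that $\omega_w$ is zero on $\h$, we find
\[
\mathcal J=\oint\frac{f(w)^2}{q(w)}\Bigl(\omega_w(S_w\xi_1,S_w\xi_2,S_w\xi_3)-\omega_w(\xi_1,\xi_2,\xi_3)\Bigr)dw .
\]
The first term is zero because $\s(w)$ is a Lagrangian subalgebra for $[.,.]_w$. The second term is holomorphic inside the circle. Hence $\mathcal J=0$.
\end{pf}

Let $P_k$ be the Poisson bivector of $\{.,.\}_k$.

\begin{prop}\label{rec}
On each symplectic leaf of $P_0$ there is a recursion operator $\mathcal N$ such that $P_k=\mathcal N^kP_0$. The bivectors $P_0,\ldots,P_k$ are linearly independent at every point where $\mathrm{rank}\,P_0>k(N^2-1)$.
\end{prop}
\begin{pf}
A vector $V$ tangent to the leaf acts by $VT(u)=h_V(x)\cdot T(u)$ with a unique $\h$-valued function $h_V$, and $h_V$ determines $V$. For $V=P_0dG$ we have $h_V=\Pi(x)\xi_G/(x-y)$. This function is regular at $x=y$ and vanishes at infinity. By (\ref{R}), the vector $P_kdG$ corresponds to $[x^kh_V]_-$. So $\mathcal N$ is the map $h_V\mapsto[xh_V]_-$.

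Suppose that $f(\mathcal N)P_0=0$ at some point, with $f\ne0$ and $\deg f\le k$. Then every $fh_V$ is an $\h$-valued polynomial of degree less than $k$. Hence $\mathrm{rank}\,P_0\le k\dim\h=k(N^2-1)$.
\end{pf}

Let $K$ be a boundary matrix. By (\ref{br0}), its stabilizers at any two values of $x$ are orthogonal. Being Lagrangian, they coincide, and so they define a common Lagrangian subalgebra $\kk$.

\begin{prop}\label{inv}
Suppose that $\kk\cap\h$ has codimension at most $N-1$ in $\kk$. Then the integrals of motion {\rm(\ref{ints})} commute with respect to all the brackets:
\[
\{H_i(u),H_j(v)\}_k=0,\qquad k=0,1,2,\ldots
\]
\end{prop}
\begin{pf}
An element $a\in\kk$ acts on $L(u)$ by $\delta L=[a(u),L]$. So the gradients of the functions $H_j(u)$ lie in $\kk^\perp=\kk$. For the same reason $\kk\cap\s(x)$ is isomorphic to the centralizer of $L(u)$ in $\g$, which has dimension at least $N-1$. Since $\h\cap\s(x)=0$, we get
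\[
\kk=(\kk\cap\h)\oplus(\kk\cap\s(x)).
\]
Hence $\Pi(x)$ and all $\rho_k(x)$ preserve the isotropic space $\kk$, and (\ref{brf}) vanishes.
\end{pf}

\section{The separated variables}
We now construct $\h$ from the boundary matrix. Let $e(u)\not\equiv0$ be an entire numerical column vector. Consider the elements of $D$ of the form
\[
e(u)\phi(u)-\tfrac1N\bigl(\phi(u)e(u)\bigr)\mathrm I ,
\]
where $\phi$ is a meromorphic row vector and the scalar $\phi(u)e(u)$ is even in $u$. They form a subspace $\m$. We call $e$ \emph{admissible} if $\dim\m\ge2N-1$. Since $x(u)$ is even, this condition may be checked in $D_0$. We put
\begin{equation}\label{B}
B(u)=\det\bigl(e(u),L(u)e(u),\ldots,L(u)^{N-1}e(u)\bigr).
\end{equation}
This is the usual separating function of Sklyanin's method \cite{scott,skl95}. A value $u$ is called \emph{regular} if $2u\notin\Lambda$, $e(\pm u)\ne0$, and the matrices $K(u)$, $T(u)$ are finite and invertible.

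\begin{prop}\label{constr}
Let $e$ be admissible and let $K(u)e(-u)\propto e(u)$. Then
\[
\h=\m+(\kk\cap\m^\perp)
\]
is a common Lagrangian subalgebra, and $\kk\cap\h$ has codimension $N-1$ in $\kk$. If $\wp_0=\wp(u_0)$, then {\rm(T)} holds at all points of $M$ where $u_0$ is regular and $B(u_0)\ne0$.
\end{prop}
\begin{pf}
Take a regular $u$ and write $e=e(u)$, $L=L(u)$. Evaluate $D_0=x^{-1}D$ at $\pm u$ and conjugate the second component by $K(u)$. This identifies $D$ with $\g\oplus\g$. The identification also works at $u=u_0$, since $D_0$ does not depend on $\wp_0$. It sends $\kk$ to the diagonal and $\s(x)$ to $\{(LbL^{-1},b)\}$.

The space $\m$ goes into the space of traceless parts of the pairs $(e\phi_+,e\phi_-)$ with $\phi_+e=\phi_-e$. The latter has dimension $2N-1$, so it is the whole image of $\m$. A pair $(b,b)$ is orthogonal to it exactly when $be\in\mathbb Ce$. Thus the image of $\h$ is
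\begin{equation}\label{h}
\{(b+e\phi,\,b):\ b\in\g,\ be\in\mathbb Ce,\ \phi e=0\}.
\end{equation}
The matrices $b$ here form a parabolic subalgebra. The matrices $e\phi$ form its nilradical, which is an ideal in it and is its orthogonal complement in $\g$. Hence (\ref{h}) is a Lagrangian subalgebra, and it meets the diagonal in codimension $N-1$. As this holds for all regular $u$, the first two claims follow.

An element of (\ref{h}) lies in $\s(x)$ when $e\phi=LbL^{-1}-b$. Multiplying by $L^j$ and taking the trace, we get $\phi L^je=0$ for all $j$. If $B(u)\ne0$, then $e$ is a cyclic vector of $L$, so $\phi=0$. Then $b$ commutes with $L$ and has the cyclic vector $e$ as an eigenvector. So $b$ is scalar, and therefore zero. Thus $\Pi$ is holomorphic near $u_0$, where $1/x$ is a local coordinate.
\end{pf}

Let $u_i$ be a regular simple zero of $B(u)$ with $x_i=x(u_i)\ne\infty$. The matrix in (\ref{B}) has rank $N-1$ there. Its columns span an $L(u_i)$-invariant hyperplane containing $e(u_i)$. Let $\zeta_i$ be the eigenvalue of $L(u_i)$ on the quotient line.

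\begin{prop}\label{DN}
For the subalgebra of Proposition {\rm\ref{constr}} and any function $G$,
\begin{equation}\label{dn}
\{u_i,G\}_k=x_i^k\{u_i,G\}_0,\qquad\{\zeta_i,G\}_k=x_i^k\{\zeta_i,G\}_0 .
\end{equation}
\end{prop}
\begin{pf}
It is enough to take for $G$ an entry of $T(v)$. By (\ref{brf}),
\[
\{T(u),G\}_k=x^k\{T(u),G\}_0+h(x)\cdot T(u)
\]
with an $\h$-valued polynomial $h(x)$. The first variations of $u_i$ and $\zeta_i$ depend only on $\delta L(u_i)$, and do so linearly. So the first term gives the right-hand sides of (\ref{dn}).

By (\ref{h}), the second term gives $\delta L=[b,L]+e\phi L$. This variation is generated by conjugations which preserve the line $\mathbb Ce$ and by additions of matrices with image in $\mathbb Ce$. Both operations take an invariant hyperplane containing $e$ to a hyperplane of the same kind, and keep the eigenvalue on the quotient. Hence they do not change $u_i$ or $\zeta_i$.
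\end{pf}

Relations (\ref{dn}) are the eigenvector equations satisfied by Darboux--Nijenhuis variables \cite{fp03}. By skew-symmetry they imply that two pairs $(u_i,\zeta_i)$ and $(u_j,\zeta_j)$ with $x_i\ne x_j$ commute with respect to every bracket of the family.

\section{The $XYZ$ and $XXZ$ Heisenberg magnets}
For $N=2$ the projector $\Pi$ can be written down at once. Let $\sigma_a$ be the Pauli matrices, let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$, and let
\[
r(u)=\frac12\sum_{a=1}^3\varphi_a(u)\,\sigma_a\otimes\sigma_a,\qquad\varphi_a^2=x^{-1}+j_a,\qquad\varphi_a'=-\varphi_b\varphi_c .
\]
The triple $(\varphi_a)$ is $(1,\mathrm{dn}\,u,\mathrm{cn}\,u)/\mathrm{sn}\,u$ in the $XYZ$ case, $(1,1,\cosh u)/\sinh u$ in the $XXZ$ case and $(1,1,1)/u$ in the $XXX$ case. Consider the matrices
\begin{equation}\label{T2}
T(u)=t_0(x)\,\mathrm I+\ii\sum_{a=1}^3\frac{t_a(x)}{\varphi_a(u)}\,\sigma_a,
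\end{equation}
where $t(x)=(t_0,\ldots,t_3)$ is a $\mathbb C^4$-valued polynomial of degree $n$. We denote the standard bilinear form on $\mathbb C^4$ by $(.,.)$ and put
\[
\ell(x)=\mathrm{diag}(x,\,1+j_1x,\,1+j_2x,\,1+j_3x).
\]
Choose a vector $p\ne0$ with $(p,\ell(x)p)\equiv0$, that is,
\begin{equation}\label{curve}
p_1^2+p_2^2+p_3^2=0,\qquad p_0^2+j_1p_1^2+j_2p_2^2+j_3p_3^2=0 .
\end{equation}
Finally, let
\[
\beta(x)=(p,t(x))=\beta_nx^n+\ldots+\beta_0,\qquad m_k(x)=\Bigl[\frac{x^k\,t(x)}{\beta(x)}\Bigr]_+ .
\]

\begin{prop}\label{xyz}
For $F=(\mathsf a,t(x))$ and $G=(\mathsf b,t(y))$ put $\hat{\mathsf a}=\ell(x)\mathsf a$, $\hat{\mathsf b}=\ell(y)\mathsf b$. On the set $\beta_n\ne0$ the formulae
\begin{equation}\label{br2}
\begin{split}
\{F,G\}_k={}&\frac{2x^k}{x-y}\det\bigl(\hat{\mathsf a},\,t(x),\,\hat{\mathsf b},\,t(y)\bigr)\\
&-2\det\Bigl(\beta(x)\hat{\mathsf a}-(p,\hat{\mathsf a})\,t(x),\ \frac{m_k(x)-m_k(y)}{x-y},\ \hat{\mathsf b},\ t(y)\Bigr)
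\end{split}
\end{equation}
define compatible Poisson brackets, and $k=0$ gives {\rm(\ref{re})}.

Up to a scalar factor, the boundary matrices are the matrices {\rm(\ref{T2})} with a constant vector $t=\nu$ and $\det\not\equiv0$. For each of them there is a solution $p$ of {\rm(\ref{curve})} with $(p,\nu)=0$. For such $p$ the integrals {\rm(\ref{ints})} commute with respect to all the brackets {\rm(\ref{br2})}.
\end{prop}
\begin{pf}
The space $D$ has the basis $U_a=x\varphi_a\sigma_a$, $V_a=x\varphi_b\varphi_c\sigma_a$. By the proof of Proposition \ref{pencil}, the tensor in (\ref{rD}) is $\frac12\sum(U_a\otimes V_a+V_a\otimes U_a)$. The odd element $U_a$ acts on $T$ by an anticommutator, and the even element $V_a$ by a commutator. In both cases we find $\delta t=\ell(x)Wt$, where
\[
W=2\ii(E_{0a}-E_{a0})\ \text{ for }U_a,\qquad W=-2\ii(E_{bc}-E_{cb})\ \text{ for }V_a .
\]
Thus $D$ becomes the space of skew-symmetric $4\times4$ matrices with the bracket $W\ell W'-W'\ell W$. The form (\ref{form}) is proportional to $W\wedge W'$, and $\s(x)=\{W:\ Wt(x)=0\}$.

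The Laplace expansion of the determinant now gives (\ref{br2}) for $k=0$. This expression is a polynomial of degree at most $n$ in $x$ and in $y$, so (\ref{re}) is well defined on the matrices (\ref{T2}). It also shows that the matrix $W_G$ of $\xi_G$ is given by
\[
(s,W_Gs')=2\det(s,s',\hat{\mathsf b},t(y)),\qquad s,s'\in\mathbb C^4 .
\]

The space $\h=\{sp^{\top}-ps^{\top}:\ s\in\mathbb C^4\}$ is three-dimensional and isotropic. It is closed under all the Lie brackets because $(p,\ell(x)p)=0$. Put $m=t(z)/\beta(z)$. Then
\[
\Pi(z)W=(Wm)p^{\top}-p(Wm)^{\top},
\]
since this matrix lies in $\h$ and agrees with $W$ on $t(z)$. So (T) holds for $\beta_n\ne0$. From $\langle\xi_F,W\rangle=(\hat{\mathsf a},Wt(x))$ we get
\[
\langle\xi_F,\Pi(z)\xi_G\rangle=2\det\bigl(\beta(x)\hat{\mathsf a}-(p,\hat{\mathsf a})t(x),\ m,\ \hat{\mathsf b},\ t(y)\bigr).
\]
Substitution into (\ref{brf}) gives (\ref{br2}). Proposition \ref{main} applies on the dense set $\det T\not\equiv0$, and its conclusion extends by continuity.

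A numerical matrix is a boundary matrix exactly when its stabilizer is constant, which means that the line spanned by $t$ is constant. The projective curve (\ref{curve}) meets every plane, so we can achieve $(p,\nu)=0$. Then $\kk=\{W:\ W\nu=0\}$ contains the two-dimensional subspace of $\h$ given by $(s,\nu)=0$, and Proposition \ref{inv} applies.
\end{pf}

\begin{rem}
In the $XXZ$ and $XXX$ cases take $\wp_0=0$, so that $j_1=j_2=0$, and $p=(0,\ii,1,0)$. Then $\ell(x)p=p$, and $\{\beta(x),G\}_0$ has degree less than $n$ in $x$. So $\beta_n$ is a Casimir function, and on the level $\beta_n=1$ all the brackets (\ref{br2}) are polynomial. This choice serves the lower triangular boundary matrices. Separated variables for the open $XXZ$ chain were constructed in \cite{sch2}.

In the $XXX$ case this $\h$ is the subalgebra of Proposition \ref{constr} with $K=\mathrm I$ and $e=(0,1)^\top$. The $u_i$ are zeros of the upper right entry of $T$, and $\zeta_i$ is the value of the upper left entry at $u_i$. Together with the Casimirs these are coordinates, so (\ref{dn}) with $x_i=u_i^2$ determines the brackets. They are therefore the brackets of \cite{ts08}, up to the normalization of $r$.
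\end{rem}

\begin{rem}
In general the pole at $\beta_n=0$ does not cancel. For $n=1$, formula (\ref{br2}) gives $P_1=-(\beta_0/\beta_1)P_0$.
\end{rem}

\section{The $sl(N)$ magnets}
We first exhibit admissible vectors for every $N$.

\smallskip
\emph{The rational and trigonometric cases.} Let
\[
r(u)=\frac\Omega u\qquad\text{or}\qquad r(u)=\Omega\coth u+\sum_{i\ne j}\mathrm{sgn}(j-i)\,E_{ij}\otimes E_{ji},
\]
and let $e$ be the $j$-th basis vector. The functions
\[
r(u)E_{ji},\quad r'(u)E_{ji}\quad(i\ne j),\qquad r'(u)\bigl(E_{jj}-\tfrac1N\mathrm I\bigr)
\]
are $2N-1$ independent elements of $D_0$ of the required form. So $e$ is admissible. Proposition \ref{constr} then applies to every boundary matrix which has a basis vector as an eigenvector, in particular to all triangular ones. The rational $r$-matrix is $GL(N)$-invariant, so in that case any constant $e$ is admissible. Taking an eigenvector of $Z$, we cover all the boundary matrices $K=\kappa\mathrm I+uZ$ with scalar $Z^2$.

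\smallskip
\emph{The elliptic case.} Let $\Lambda=\mathbb Z+\tau\mathbb Z$, $\mathrm{Im}\,\tau>0$, and let the indices run over $\mathbb Z/N\mathbb Z$. Belavin's $r$-matrix \cite{bel81} corresponds to $g_1=\mathrm{diag}(\exp(2\pi\ii j/N))$ and $(g_\tau s)_j=s_{j+1}$. An entire $\g$-valued function with $a(u+\gamma)=g_\gamma a(u)g_\gamma^{-1}$ is a constant commuting with $g_1$ and $g_\tau$, so it is zero. Hence $D_0$ consists of all meromorphic functions with this quasi-periodicity whose poles lie on $\Lambda$ and are at most double. For $c\in\mathbb C$ take the standard intertwining vector
\begin{equation}\label{theta}
e_j(u)=\sum_{l\equiv j\ ({\rm mod}\,N)}\exp\frac{\pi\ii\bigl(\tau l^2+2l(u+c)\bigr)}N .
\end{equation}
It satisfies
\[
e(u+1)=g_1e(u),\qquad e(u+\tau)=\exp\Bigl(-\frac{\pi\ii(\tau+2u+2c)}N\Bigr)g_\tau e(u).
\]
Let $\vartheta$ be the odd theta function with simple zeros on $\Lambda$. The multipliers of $\vartheta^2$ for the periods $1$ and $\tau$ are $1$ and $\exp(-2\pi\ii(\tau+2u))$. Put
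\[
\phi_j(u)=\vartheta(u)^{-2}\sum_{l\equiv-j\ ({\rm mod}\,N)}\alpha_l\exp\frac{2\pi\ii lu}N .
\]
Comparing Fourier coefficients, we see that $e\phi$ is quasi-periodic exactly when
\[
\alpha_{l+2N-1}=\alpha_l\exp\Bigl(2\pi\ii\tau+\frac{\pi\ii(2l\tau-\tau-2c)}N\Bigr).
\]
This recursion has $2N-1$ independent solutions, and all of them give convergent series. The scalar $\phi e$ is elliptic with at most double poles on $\Lambda$. It is thus a combination of $1$ and $\wp$, and so it is even. Hence the vector (\ref{theta}) is admissible.

The simplest suitable boundary matrix is $K=J$, where $(Js)_j=s_{-j}$. Indeed, $Jg_\gamma J=g_\gamma^{-1}$ for $\gamma=1,\tau$, so $-J_1J_2r(-u)J_1J_2$ has the same poles and quasi-periodicity as $r(u)$. The two therefore coincide, and the right-hand side of (\ref{re}) vanishes at $T=J$. For $c=0$ we have $Je(-u)=e(u)$. The multi-parameter boundary matrices in \cite[(2.13)]{ys04} are built from the vectors (\ref{theta}) and satisfy $K(u)e(-u)\propto e(u)$ by construction.

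\smallskip
\emph{The phase space.} Let $\mathcal L(u)$ run over the matrices with $\mathcal L(u+\gamma)=g_\gamma\mathcal L(u)g_\gamma^{-1}$ which have at most simple poles at $n$ fixed points modulo $\Lambda$ and are bounded away from them. This space carries the Sklyanin bracket $[r(u-v),\mathcal L_1(u)\mathcal L_2(v)]$. For any boundary matrix $K_-$, the monodromy matrix of the open $n$-site magnet
\begin{equation}\label{mag}
T(u)=\mathcal L(u)K_-(u)\,\mathrm{adj}\,\mathcal L(-u)
\end{equation}
satisfies (\ref{re}) \cite{skl88} and, generically, (\ref{Tprop}). Let $M$ be the smooth part of the irreducible variety swept out by (\ref{mag}), with the locus $\det T\equiv0$ removed.

For $n\ge3$ and generic $u_0$ the values $\mathcal L(\pm u_0)$ are arbitrary, and hence so is $T(u_0)$. Therefore $B(u_0)\det T(u_0)\ne0$ on a dense open subset of $M$. With any of the pairs $K,e$ above, Propositions \ref{main}--\ref{DN} give a multi-Hamiltonian structure of the magnet on this subset. The brackets are rational in the coefficients of $T$.

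\begin{rem}
The number of independent brackets grows without bound with $n$. For $n>4s$ we can prescribe $T$ at $2s$ generic points $v_1,v_1',\ldots,v_s,v_s'$. Fix non-proportional values at $v_i$ and $v_i'$ and take $v_i'$ close to $v_i$. Then the matrix of the brackets (\ref{br0}) of suitable $2s$ functions is dominated by its diagonal $2\times2$ blocks. So the generic rank of $P_0$ is at least $2s$, and Proposition \ref{rec} applies.
\end{rem}

In the rational case the denominators can be avoided.

\begin{prop}\label{poly}
Let $r=\Omega/u$, $x=u^2$, and let $e$ be a constant eigenvector of $K(u)$. Suppose that the polynomial matrices $T(u)$ and $K(u)$ have numerical invertible leading coefficients $T_\infty$ and $K_\infty$, and that $e$ is cyclic for $T_\infty K_\infty^{-1}$. Then the subalgebra of Proposition {\rm\ref{constr}} satisfies {\rm(T)} on the whole of $M$, and all the brackets {\rm(\ref{brk})} are polynomial in the coefficients of $T$.
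\end{prop}
\begin{pf}
We use the identification which led to (\ref{h}). The projection of $(a_+,a_-)$ onto $\h$ is found from the linear equation
\[
b+e\phi-LbL^{-1}=a_+-La_-L^{-1}
\]
for the pair $(b,\phi)$, which ranges over a fixed vector space. The operator $\mathrm{Ad}\,L$ is a convergent power series in $1/u$ with coefficients polynomial in those of $T$. Its constant term is numerical. By the last paragraph of the proof of Proposition \ref{constr}, the constant term of the operator on the left is invertible. So the solution is a power series of the same kind. The conjugation by $K(u)$ does not spoil this property.

Here $D=\g+u\g$, so the passage from $\g\oplus\g$ to $D$ introduces at most one positive power of $u$. Thus $\Pi=O(u)$. But $\Pi$ is even in $u$, so it is a power series in $1/x$ with polynomial coefficients. This gives (T), and polynomiality follows from (\ref{rk}) and (\ref{brk}).
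\end{pf}

For the magnet (\ref{mag}) with $\mathcal L(\infty)=\mathrm I$, $K=\kappa\mathrm I+uZ$ and $K_-=\kappa_-\mathrm I+uZ_-$, the hypothesis says that $Z$ and $Z_-$ are invertible and that some eigenvector of $Z$ is cyclic for $Z_-Z^{-1}$. This can be achieved for every $N$. For example, take $(Zs)_j=s_{-j}$, $(Z_-s)_j=s_{1-j}$, and let $e$ be the basis vector with index $0$. Then $Z_-Z^{-1}$ is a cyclic shift.

\section{Conclusion}
The brackets (\ref{brk}) extend the family of \cite{ts08} to the trigonometric and elliptic $r$-matrices and to matrices of any size. The quotient of polynomials used in \cite{ts08} is replaced by the polynomial part of $x^k\Pi(x)$. The Jacobi identity reduces to the linearity of the pencil of Lie algebras attached to the $r$-matrix.

The proofs of Propositions \ref{main}--\ref{inv} also apply to $D=\g\oplus\g$ with $x=u$, the action $(a,b)\cdot T=aT-Tb$ and the subalgebra (\ref{h}). This gives a family of the type found in \cite{ts07} for the rational $N\times N$ Sklyanin bracket.

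Two questions remain open. For $N\ge3$ in the trigonometric and elliptic cases we need one of the two boundary matrices to satisfy $K(u)e(-u)\propto e(u)$ with an admissible $e$, and we do not know how to remove this condition. Also, we have proved polynomiality only in the setting of Proposition \ref{poly} and Remark 1. It would be interesting to know whether the elliptic algebra has a polynomial family with the same properties.

\end{document}
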